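\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{introthm}{Theorem}
\newtheorem{mainresult}{Theorem}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}

\title{Hamiltonicity in highly connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable 7-connected planar graph $G$ has a Hamilton circle: a topological circle, in the space $|G|$ formed by $G$ and its ends, that contains every vertex. Moreover, any two vertices of $G$ are joined by a topological Hamilton path. Nothing is assumed about the number of ends, the faces or the finiteness of the vertex degrees.

This proves Bruhn's conjectured infinite version of Tutte's theorem for all graphs of connectivity at least seven. The conjecture itself asks for connectivity four and remains open.
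\end{abstract}
\maketitle

\section{Introduction}

\noindent Read literally, a Hamiltonicity theorem has little chance in an infinite graph. There is no spanning cycle, and there is not even a spanning ray or double ray once the deletion of finitely many vertices leaves three infinite components. Diestel and K\"uhn~\cite{DK} found a way around obstacles of this kind. One adds to a graph $G$ its \emph{ends}, the classes of rays that no finite vertex set separates, and lets the circles of the resulting space $|G|$ play the part of cycles.

Several Hamiltonicity theorems have been recovered in this setting. For locally finite graphs they include the theorems of Fleischner~\cite{Geo} and of Oberly and Sumner~\cite{HLP,Heuer}. Melcher~\cite{Melcher} used a directed version of $|G|$ to extend the theorems of R\'edei and Camion to all countable tournaments for which this space is compact.

One theorem that has resisted such an extension is Tutte's: every finite 4-connected planar graph has a Hamilton cycle~\cite{Tutte}. Thomassen~\cite{Thomassen} strengthened it by finding a Hamilton path between any two vertices. Bruhn conjectured that every locally finite 4-connected planar graph has a Hamilton circle; see~\cite{Survey}. The published partial results that we know of all restrict the behaviour of the graph at infinity. Dean, Thomas and Yu~\cite{DTY} and Yu~\cite{Yu} proved Nash-Williams' conjectures on spanning rays and double rays, which concern graphs with at most two ends. Bruhn and Yu~\cite{BY} proved Bruhn's conjecture for 6-connected graphs with finitely many ends. Cui, Wang and Yu~\cite{CWY} proved it for plane graphs in which no cycle has infinitely many vertices on both sides.

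Infinite planar graphs can have arbitrarily large connectivity. But to our knowledge no connectivity, however large, was known to force a Hamilton circle in them. We show that seven is enough, and that local finiteness is then not needed.

A \emph{Hamilton path} of $G$ is an injective continuous map $[0,1]\to|G|$ whose image contains all the vertices. The ends lie in the closure of the vertex set, so a Hamilton path also visits every end exactly once. Our first result is the following.

\begin{introthm}\label{intro:path}
In a countable 7-connected planar graph, any two vertices are joined by a Hamilton path.
\end{introthm}

Let us explain where the difficulty lies. If $T$ is a finite set of vertices, then contracting the components of $G-T$ gives a finite planar graph. One would like to find spanning paths in these minors and let them converge as $T$ grows. However, a limit of finite paths may return to the same end many times. Melcher~\cite{Melcher} met this problem for tournaments. He solved it by choosing the finite paths compatibly, so that each contracted component is entered only once and is later filled in by a single subpath. We take over this plan.

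For planar graphs it runs into two obstacles. First, a component need not have a spanning path between the two vertices at which we enter and leave it. Second, contraction destroys connectivity, so the minors need not have spanning paths at all. Thomassen's work provides only a \emph{Tutte path}, which may miss parts of the graph that have at most three neighbours. Such paths are also the main tool in the earlier work on planar graphs cited above. In our minors the three neighbours can be contracted components, and so the missed parts really occur.

We overcome the first obstacle by choosing $T$ so that all components of $G-T$ are 3-connected. For the second, we hand each missed part to an adjacent component on the path. When the enlarged component receives a Tutte path of its own, it may reject some of this part. But each rejected set has at most two neighbours in it. We hand that set on to the next adjacent component, and so forth. A set that survives three such rounds has at most six neighbours altogether, which is impossible.

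For a simple illustration, consider a missed vertex of degree seven whose neighbours lie in three components. One of these contains three of its neighbours. It stays 3-connected when the vertex is added, and so the vertex is picked up there. A vertex of degree six could have two neighbours in each component and be rejected three times.

A \emph{Hamilton circle} is defined like a Hamilton path, except that its two endpoints coincide.

\begin{introthm}\label{intro:circle}
Every countable 7-connected planar graph has a Hamilton circle.
\end{introthm}

We prove both theorems under a weaker assumption: the graph is 4-connected, and some finite set meets all non-empty vertex sets with at most six neighbours. In this form they contain the finite theorems of Tutte and Thomassen, on which they rely. They fall short of Bruhn's conjecture, since they say nothing about graphs in which such sets occur outside every finite set. For the same reason they do not imply the results of~\cite{BY,CWY}.

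Section~\ref{sec:prelim} collects the definitions and the result about finite graphs that we need. In Section~\ref{sec:minors} we find and refine paths in finite minors. Theorem~\ref{intro:path} is proved in Section~\ref{sec:paths}, and Theorem~\ref{intro:circle} in Section~\ref{sec:circles}.

\section{Preliminaries}\label{sec:prelim}

\noindent Our terminology is that of~\cite{Book}. All graphs are simple and countable. A graph is \emph{planar} if all its finite subgraphs are, or equivalently, if it has no $K_5$ or $K_{3,3}$ minor. In particular, minors of planar graphs are planar. We do not distinguish between a vertex set and the subgraph that it induces. We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. Two disjoint vertex sets are \emph{adjacent} if some edge joins them.

For a finite vertex set $X$ and an end $\omega$, let $C(X,\omega)$ be the component of $G-X$ in which the rays of $\omega$ have tails. The space $|G|$ consists of the 1-complex $G$ and the ends of $G$. The basic open neighbourhoods of a vertex are the stars of radius $\varepsilon$ around it, and those of an inner point of an edge are open subintervals of that edge. A basic open neighbourhood of an end $\omega$ consists of some $C(X,\omega)$, all ends with a ray in $C(X,\omega)$, and an initial segment of length $\varepsilon$ of each edge leaving $C(X,\omega)$. This space is Hausdorff. For connected locally finite $G$ it is the Freudenthal compactification.

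We call $G$ \emph{almost 7-connected} if it is 4-connected and has a finite vertex set $F$ such that
\begin{equation}\label{eq:F}
|N(X)|\ge 7\quad\text{for every non-empty } X\subseteq V(G)\setminus F .
\end{equation}
Finite 4-connected graphs are almost 7-connected, with $F=V(G)$. So are all 7-connected graphs, with any seven vertices as $F$.

A vertex set $X$ is a \emph{region} if some finite vertex set contains an endvertex of every edge that leaves $X$. Finite sets are regions, and so are the components of $G-T$ for finite $T$. Finite unions and differences of regions are regions. The following observation is well known; see~\cite{DTY}.

\begin{lemma}\label{lem:finite}
If $G$ is 3-connected and planar and $T\subseteq V(G)$ is finite, then $G-T$ has only finitely many components.
\end{lemma}
\begin{proof}
If there is more than one component, then each has at least three neighbours in $T$. As $G$ has no $K_{3,3}$ minor, no three components are adjacent to the same three vertices.
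\end{proof}

Our main tool is Thomassen's theorem on Tutte paths~\cite{Thomassen}; see also~\cite{CN} and~\cite[Theorem~1]{SS}.

\begin{theorem}[Thomassen]\label{thm:thomassen}
Let $B$ be a finite 2-connected plane graph with outer cycle $C$. Let $u\in V(C)$, $v\in V(B)\setminus\{u\}$ and $e\in E(C)$. Then $B$ has a $u$--$v$ path $P$ through $e$ such that every component of $B-P$ has at most three neighbours on $P$, and at most two if it meets $C$.
\end{theorem}

We use it through the following routine consequence.

\begin{lemma}\label{lem:tutte}
Let $M$ be a finite planar graph with a vertex $w$ such that $M-w$ is connected. Let $u$ and $v$ be distinct vertices on a cycle of $M-w$, with $u$ adjacent to $w$. Then $M-w$ has a $u$--$v$ path $P$ with at least three vertices such that every component of $M-w-P$ has at most three neighbours in $M$.
\end{lemma}
\begin{proof}
Let $B$ be the block of $M-w$ that contains the cycle. Draw $M$ so that $w$ lies in the outer face of $B$. Then $u$ lies on the outer cycle $C$ of $B$. Apply Theorem~\ref{thm:thomassen} with an edge $e\neq uv$ of $C$. The resulting path $P$ has at least three vertices.

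Let $Y$ be a component of $M-w-P$. Since $B$ is a block, every component of $M-w-B$ has just one neighbour in $B$. So if $Y$ avoids $B$, it has at most two neighbours in $M$. Otherwise $Y\cap B$ is a component of $B-P$, and it has the same neighbours on $P$ as $Y$ does. There are at most three of these. If $Y$ is adjacent to $w$, then a path from $w$ through $Y$ first meets $B$ on $C$. In that case $Y\cap B$ meets $C$ and has at most two neighbours on $P$.
\end{proof}

\section{Paths in finite minors}\label{sec:minors}

\noindent Throughout this section $G$ is an almost 7-connected planar graph with vertex set $V$, and $F$ is as in~\eqref{eq:F}. We begin by finding the components that we shall contract. Call a vertex set $K$ \emph{good} if it is 3-connected and any two vertices of $N(K)$ are joined to $K$ by two disjoint edges.

\begin{lemma}\label{lem:good}
Every finite set $S\subseteq V$ is contained in a finite set $T\subseteq V$ such that all components of $G-T$ are good.
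\end{lemma}
\begin{proof}
As $G$ is 2-connected, we may enlarge $S$ so that it contains $F$ and is 2-connected. Consider a connected set $K\subseteq V\setminus S$ with $N(K)$ finite. Let $K^+$ be the graph that consists of $K$, the edges between $K$ and $N(K)$, and a new vertex, the \emph{apex}, joined to all of $N(K)$. Call $K$ \emph{tame} if $K^+$ is planar.

Every component $K$ of $G-S$ is tame. Indeed, let $K_0\subseteq K$ be any finite connected set that is adjacent to all vertices of $N(K)$. In a drawing of $S\cup K_0$, the set $K_0$ lies in a face of $S$. This face is bounded by a cycle that contains $N(K)$. Erase everything on the other side of this cycle and draw the apex there. As $K_0$ can be arbitrarily large, all finite subgraphs of $K^+$ are planar.

By Lemma~\ref{lem:finite} it now suffices to show that every tame set $K$ has a finite subset whose deletion from $K$ leaves only good components. We apply induction on $|N(K)|$, and may assume that $K$ is infinite and not good. We shall find a finite set $A\subseteq K$ such that every component $X$ of $K-A$ is tame and satisfies $|N(X)|<|N(K)|$. There are only finitely many such $X$ by Lemma~\ref{lem:finite}, so this will complete the induction.

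Suppose first that some two vertices $y,y'\in N(K)$ are not joined to $K$ by disjoint edges. Then $y$ and $y'$ have the same unique neighbour $p$ in $K$. Put $A=\{p\}$. Every component $X$ of $K-A$ satisfies
\[
N(X)\subseteq \bigl(N(K)\setminus\{y,y'\}\bigr)\cup\{p\},
\]
and hence $|N(X)|<|N(K)|$. Contracting the edge between the apex and $y$ shows that $X^+$ is a minor of $K^+$. So $X$ is tame.

Otherwise $K$ is not 3-connected. Let $A$ be a smallest set for which $K-A$ is disconnected. Then $|A|\le2$, and every component of $K-A$ is adjacent to every vertex of $A$. Let $X$ be such a component and let $X'$ be another one. By~\eqref{eq:F}, the set $X'$ has at least five neighbours in $N(K)$. At most two of these are adjacent to $X$, since otherwise $X$, $X'$ and the apex would form one side of a $K_{3,3}$ minor in $K^+$. So at least three vertices of $N(K)$ are adjacent to $X'$ but not to $X$, which gives
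\[
|N(X)|\le |N(K)|-3+2<|N(K)|.
\]
Let $y$ be one of these vertices. Contracting the apex, $y$ and $X'$ to a single vertex shows that $X^+$ is a minor of $K^+$. Again $X$ is tame.
\end{proof}

Next we describe the parts of $G$ that we shall try to cover by one subpath. A \emph{piece} is a triple $(H,u,v)$ in which
\begin{itemize}
\item $H$ is a connected region, and $V\setminus H$ is non-empty and connected;
\item $u$ and $v$ are distinct vertices on a cycle in $H$, and $u$ has a neighbour outside $H$;
\item $H\setminus\{u,v\}$ is connected.
\end{itemize}
Given a set $\cK$ of disjoint vertex sets, and a vertex set $Y$ disjoint from them, the \emph{weight} of $Y$ with respect to $\cK$ is
\[
w_\cK(Y)=\bigl|N(Y)\setminus\textstyle\bigcup\cK\bigr|+2\,\bigl|\{K\in\cK : K\text{ is adjacent to }Y\}\bigr|.
\]

An \emph{outline} of a piece $(H,u,v)$ is a finite sequence of at least three disjoint subsets of $H$, its \emph{terms}, together with an edge between each two consecutive terms, called a \emph{link}. The first term is the vertex $u$ and the last is the vertex $v$. Every other term is either a single vertex or a 3-connected region, and in the latter case we call it a \emph{core}. A component left when all terms are deleted from $H$ is \emph{rejected} if it is adjacent to no core and to at most two terms. Otherwise it is \emph{pending}. We require the following of an outline.
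\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} The two links at a core have distinct endvertices in that core.
\item\label{O2} There are finitely many rejected and pending sets, and they are regions.
\item\label{O3} Every pending set avoids $F$ and has weight at most 6 with respect to the set of cores.
\item\label{O4} Some $u$--$v$ path in $H$ avoids all cores and pending sets.
\end{enumerate}
The \emph{body} of the outline is the union of its terms and its pending sets. This is a connected region. The outline \emph{exposes} a vertex $z\in V$ if $z$ lies in no core and in no pending set.

\begin{lemma}\label{lem:outline}
For every piece $(H,u,v)$ and every $z\in V$ there is an outline of $(H,u,v)$ that exposes $z$.
\end{lemma}
\begin{proof}
Let $Z$ be a finite set that contains an endvertex of every edge leaving $H$. For any three vertices of $Z\setminus H$, choose a maximal family of disjoint finite connected subsets of $H$ that are each adjacent to all three. By planarity, such a family has at most two members. Let $S_0\subseteq H$ be a finite set that contains the members of all these families, the set $H\cap(Z\cup F\cup\{z\})$, and a cycle through $u$ and $v$. Then
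\begin{equation}\label{eq:two}
\text{every connected subset of $H\setminus S_0$ has at most two neighbours outside $H$.}
\end{equation}
Indeed, all these neighbours lie in $Z\setminus H$, and three of them would contradict the maximality of the corresponding family.

Let $W$ consist of $V\setminus H$ and its neighbours. As $G$ is 4-connected, $|W|\ge5$. Choose a finite set $S\supseteq S_0\cup Z$ that contains, for every $s\in S_0$,
\begin{enumerate}[label=(\alph*)]
\item\label{fan} four paths from $s$ to $W$ that meet only in $s$, provided that $s\notin W$;
\item\label{detour} an $s$--$u$ path $Q_s$ in $H$, and for each vertex $a$ of $Q_s$ a path from $s$ to $\{u,v\}$ in $H-a$, provided that one exists.
\end{enumerate}
The paths in~\ref{fan} exist by Menger's theorem. Let $T\supseteq S$ be given by Lemma~\ref{lem:good}. Since $Z\subseteq T$, each component of $G-T$ either lies in $H$ or avoids $H$. Contract each component that lies in $H$ to a vertex, and contract $V\setminus H$ to a vertex $w$. The resulting graph $M$ is planar, and it is finite by Lemma~\ref{lem:finite}. It satisfies the assumptions of Lemma~\ref{lem:tutte}, which gives a $u$--$v$ path $P$ in $M-w$.

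We take the vertices of $P$ as our terms, the contracted ones becoming the cores. The two terms next to a core are distinct vertices of $T$, and the core is good. So we can choose links that satisfy~\ref{O1}. The rejected and pending sets correspond to the components of $M-w-P$, which gives~\ref{O2}. By the choice of $P$, each of these sets is adjacent to at most three terms, and to at most two if it has a neighbour outside $H$.

We claim that every such set $Y$ that contains a vertex $s\in S_0$ is rejected. Suppose first that $Y$ has no neighbour outside $H$. Then $Y$ avoids $W$, so each of the four paths in~\ref{fan} has a first vertex outside $Y$. These four vertices lie in $T\cap H$ and are therefore four terms adjacent to $Y$, a contradiction. Hence $Y$ is adjacent to at most two terms.

Suppose now that one of these terms is a core $K$. Let $A$ be the set of single-vertex terms adjacent to $Y$, so that $|A|\le1$. One of the two subpaths of $P$ from $K$ to $u$ or to $v$ avoids $A$. Thus $H-A$ contains a path from $s$ to $\{u,v\}$, and by~\ref{detour} there is such a path within $S$. Its first vertex outside $Y$ lies in $T\cap H$, and hence in $A$. This contradiction proves the claim.

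So $S_0$ meets no pending set, and as $S_0\subseteq T$ it meets no core. Therefore~\ref{O4} holds, $z$ is exposed, and every pending set $Y$ avoids $F$. It remains to bound the weight of $Y$. If $Y$ has no neighbour outside $H$, its weight is at most $3\cdot2$. Otherwise it is at most $2\cdot2+2$, by~\eqref{eq:two}. This proves~\ref{O3}.
\end{proof}

The next lemma distributes the pending sets of an outline among its cores, leaving nothing over.

\begin{lemma}\label{lem:refine}
Consider an outline of a piece $(H,u,v)$ with cores $K_1,\dots,K_m$, and let $U$ be the union of its cores and pending sets. Let $u_i$ and $v_i$ be the endvertices in $K_i$ of the links before and after $K_i$, respectively. Then for every $z\in V$ there are pieces $(H_i,u_i,v_i)$ with outlines that expose $z$, for $i=1,\dots,m$, whose bodies $B_i$ contain $K_i$ and partition $U$.
\end{lemma}
\begin{proof}
Write $w_i$ for the weight with respect to $\{K_{i+1},\dots,K_m\}$. We construct the pieces one at a time, along with finite sets $\cY_0,\dots,\cY_m$ such that
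\begin{enumerate}[label=(\roman*)]
\item\label{I1} the members of $\cY_i$ are disjoint, pairwise non-adjacent, connected regions that avoid $F$;
\item\label{I2} $B_1,\dots,B_i$, $K_{i+1},\dots,K_m$ and the members of $\cY_i$ partition $U$;
\item\label{I3} $w_i(Y)\le6$ for all $Y\in\cY_i$.
\end{enumerate}
We start with the set of pending sets as $\cY_0$.

In step $i\geq 1$, call a member of $\cY_{i-1}$ \emph{used} if it is adjacent to $K_i\setminus\{u_i,v_i\}$. Let $H_i$ be the union of $K_i$ and the used sets. We check that $(H_i,u_i,v_i)$ is a piece. It is clear that $H_i$ is a connected region, and $u_i\ne v_i$ by~\ref{O1}. The link at $u_i$ leaves $H_i$. Since $K_i$ is 3-connected, it has a cycle through $u_i$ and $v_i$. For the same reason $K_i\setminus\{u_i,v_i\}$ is connected, and hence so is $H_i\setminus\{u_i,v_i\}$.

It remains to show that $V\setminus H_i$ is connected. In the given outline, replace $K_j$ by $B_j$ for all $j<i$. The terms before $K_i$ then form a connected set that contains $u$, and the terms after $K_i$ form a connected set that contains $v$. By~\ref{O4} these two sets are joined by a path that avoids $U$, and hence $H_i$. The connected set $V\setminus H$ is adjacent to $u$, and every rejected set is adjacent to a single-vertex term. So all these sets lie in one component of $G-H_i$. What is left of $V\setminus H_i$ are the unused sets $Y\in\cY_{i-1}$. Such a set has at least seven neighbours by~\eqref{eq:F}. At most two of them lie in $H_i$, and none lies in another member of $\cY_{i-1}$. Hence $Y$ belongs to the same component.

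By Lemma~\ref{lem:outline}, the piece $(H_i,u_i,v_i)$ has an outline that exposes $z$. Let $B_i$ be its body. Consider a rejected set $R$ of this new outline, and put $A=N(R)\cap H_i$. Then $|A|\le2$, and $R$ is a component of $H_i-A$.

We claim that $R$ avoids $K_i$. If not, then $R$ contains the connected set $K_i\setminus A$. Since $u_i,v_i\notin R$, this forces $A=\{u_i,v_i\}$. As $H_i\setminus\{u_i,v_i\}$ is connected, it equals $R$. But the new outline has at least three terms, a contradiction.

Hence $K_i\subseteq B_i$, and by~\ref{I1} the set $R$ lies in a single used set $Y$. Therefore
\[
N(R)\subseteq A\cup\bigl(N(Y)\setminus K_i\bigr).
\]
The core $K_i$ contributes 2 to $w_{i-1}(Y)$, and $A$ meets none of the later cores. It follows that
\[
w_i(R)\le |A|+w_{i-1}(Y)-2\le6 .
\]
An unused set $Y$ has at most two neighbours in $K_i$, so $w_i(Y)\le w_{i-1}(Y)\le 6$. Let $\cY_i$ consist of the unused members of $\cY_{i-1}$ and the rejected sets of the new outline. Then \ref{I1}--\ref{I3} hold for $i$.

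After the last step, any $Y\in\cY_m$ would avoid $F$ and satisfy $|N(Y)|=w_m(Y)\le6$, contrary to~\eqref{eq:F}. So $\cY_m$ is empty, and $B_1,\dots,B_m$ partition $U$ by~\ref{I2}.
\end{proof}

\section{Hamilton paths}\label{sec:paths}

\noindent We now prove Theorem~\ref{intro:path}, and then give an example of the graphs to which it applies. The proof allows us to prescribe the first edge of the path, which will be useful in the next section.

\begin{mainresult}\label{main:path}
Let $G$ be an almost 7-connected planar graph. Let $x,x',y$ be distinct vertices with $xx'\in E(G)$. Then $G$ has a Hamilton path from $x$ to $y$ that starts with the edge $xx'$.
\end{mainresult}

Every 7-connected graph is almost 7-connected, and $x$ always has a neighbour other than $y$. So this implies the version stated in the introduction.

\begin{proof}
Write $V=V(G)=\{z_1,z_2,\dots\}$, with repetitions if $G$ is finite. For every $n\ge0$ we construct a finite sequence $\Sigma_n$ of sets that partition $V$, with a link between each two consecutive sets, such that
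\begin{enumerate}[label=(\roman*)]
\item each of $z_1,\dots,z_n$ forms a set of $\Sigma_n$ on its own;
\item each set of $\Sigma_n$ is a single vertex or is the body of an outline that exposes $z_{n+1}$;
\item if such an outline belongs to the piece $(H,u,v)$, then the link before its body ends in $u$, and the link after its body, if any, starts in $v$.
\end{enumerate}

As $G$ is 4-connected, $(V\setminus\{x\},x',y)$ is a piece. By Lemma~\ref{lem:outline} it has an outline that exposes $z_1$. A rejected set of this outline would have at most three neighbours in $G$, namely $x$ and two terms, and these would separate it from a third term. So there is no rejected set, and the body is $V\setminus\{x\}$. Let $\Sigma_0$ consist of $x$ and this body, with the link $xx'$.

To obtain $\Sigma_{n+1}$ from $\Sigma_n$, apply Lemma~\ref{lem:refine} with $z=z_{n+2}$ to the outline of each body of $\Sigma_n$. Replace that body by the terms and links of its outline, with each core $K_i$ enlarged to $B_i$. The result is again a partition of $V$. If $z_{n+1}$ lay in a body of $\Sigma_n$, then it was exposed, and so it now forms a set on its own. Thus (i)--(iii) are preserved.

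Next we assign a closed interval of positive length to every link and every body of $\Sigma_n$. These intervals are to cover $[0,1]$, to appear in the order given by $\Sigma_n$, and to overlap only in their endpoints. We choose them arbitrarily for $\Sigma_0$. A link keeps its interval at all later stages. The interval of a body of $\Sigma_n$ is divided among the links and bodies that replace it in $\Sigma_{n+1}$. The first and the last of these are links, because an outline begins and ends with a single vertex. So the intervals of the new bodies lie in the interior of the old interval, and we may take them to be at most half as long.

We now define $\alpha\colon[0,1]\to|G|$. On the interval of a link, let $\alpha$ traverse this link in the direction given by the sequences. Suppose that $t\in[0,1]$ lies in the interval of no link. Then for every $n$ it lies in the interior of the interval of a body $B^n$ of $\Sigma_n$. The sets $B^0\supseteq B^1\supseteq\cdots$ are connected, and $B^n$ avoids $z_1,\dots,z_n$. Choose a vertex $b_n\in B^n$ and a $b_n$--$b_{n+1}$ path in $B^n$ for each $n$. The union of these paths is infinite, connected and locally finite. So it contains a ray, and this ray has a tail in every $B^n$. Let $\alpha(t)$ be its end.

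The map $\alpha$ is continuous. Indeed, a point in the interval of a link has a neighbourhood covered by the intervals of at most two links, and there continuity is clear. Now let $t$ and the $B^n$ be as above, let $\omega=\alpha(t)$, and let $X\subseteq V$ be finite. For large $n$, the connected set $B^n$ avoids $X$ and hence lies in $C(X,\omega)$. The interval of $B^n$ is a neighbourhood of $t$. It is mapped to vertices and edges of $B^n$ and to ends with a ray in $B^n$. All these lie in the basic open neighbourhoods of $\omega$ defined by $X$.

The map $\alpha$ is injective. On the intervals of the links this holds because the sets of each $\Sigma_n$ are disjoint and the two links at a body have distinct endvertices in it. All other points are mapped to ends, so let $t\ne t'$ be two of them. For large $n$ they lie in the intervals of distinct bodies $B$ and $B'$ of $\Sigma_n$. Since $B$ is a region, some finite vertex set separates every ray in $B$ from every ray in $B'$. Hence $\alpha(t)\ne\alpha(t')$.

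Finally, $\alpha$ starts with the edge $xx'$, ends in $y$, and by~(i) visits every vertex.
\end{proof}

The following example shows that the path may have to pass through ends, and that the graphs in question need not satisfy the assumptions of~\cite{BY,CWY}.

\begin{example}
There is a locally finite 7-connected plane graph that has continuum many ends, infinitely many faces with infinite boundary, and no spanning ray or double ray.
\end{example}
\begin{proof}
Draw the rooted tree in which every vertex has seven children, level by level, and join the vertices of every fourth level by a path from left to right. Call the resulting graph $G_0$. Every vertex of $G_0$ starts seven rays that meet only in this vertex, and each of these rays meets all later level paths. So $G_0$ is 7-connected. It has a face with infinite boundary, and it has three faces $f_0,f_1,f_2$ bounded by disjoint 10-cycles.

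Draw a new copy of $G_0$ into each of $f_1$ and $f_2$, identifying the boundary of its face $f_0$ with the boundary of that face. Repeat this in all new copies, and so on. Every vertex of the resulting plane graph lies in at most two copies, and neighbouring copies share ten vertices. So this graph is locally finite and 7-connected. Every copy keeps its face with infinite boundary. The copies are arranged in a binary tree, whose branches give distinct ends. Deleting the boundaries of $f_1$ and $f_2$ in the first copy leaves at least three infinite components, so no ray or double ray is spanning.
\end{proof}

\section{Hamilton circles}\label{sec:circles}

\noindent Theorem~\ref{intro:circle} also holds in a stronger form.

\begin{mainresult}\label{main:circle}
In an almost 7-connected planar graph, any two edges with a common endvertex lie on a Hamilton circle.
\end{mainresult}
\begin{proof}
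Let the edges be $xx'$ and $xy$. By Theorem~\ref{main:path} there is a Hamilton path from $x$ to $y$ that starts with $xx'$. It traverses only whole edges, and it does not return to $x$, so it contains no inner point of $xy$. Following it by the edge from $y$ to $x$ gives the desired circle.
\end{proof}

The number seven enters the proof in two essential places. In Lemma~\ref{lem:good} it ensures that splitting a component along two vertices strictly reduces the number of its neighbours. In Lemma~\ref{lem:refine} it rules out a set that three cores reject in turn. Both estimates miss by exactly one for 6-connected graphs, which are the natural next case of Bruhn's conjecture.

\end{document}
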